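\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tm}{T_{\max}(u_0)}

\begin{document}
\title{Finite-time blowup in the supercritical $p$-harmonic map heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that the heat flow of $p$-harmonic maps from a closed $n$-dimensional manifold, $2<p<n$, blows up in finite time whenever the initial map is homotopically nontrivial and has small $p$-energy $E$. The lifespan is at most $CE^{p/(n-p)}$, and this power is optimal. The result extends the theorem of Chen and Ding for $p=2$. It holds for every closed target and needs no symmetry. More generally, blowup occurs for all data which are $W^{1,p}$-close, but not homotopic, to a given smooth map. For maps into $S^n$ it is therefore generic in every homotopy class. In place of a parabolic monotonicity formula we use a Liapunov functional which measures only the energy carried by large gradients.
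\end{abstract}

\section{Introduction}

This paper is concerned with solutions $u$ of the $p$-harmonic map heat flow
\begin{equation}\label{flow}
\left\{\begin{array}{ll}
u_t=\dv(|\nabla u|^{p-2}\nabla u)-|\nabla u|^{p-2}\,\II(u)(\nabla u,\nabla u), & x\in M,\ t>0,\\[2mm]
u(x,0)=u_0(x), & x\in M.
\end{array}\right.
\end{equation}
Here $(M,g)$ is a closed connected Riemannian manifold of dimension $n$, and $u$ takes values in a closed connected smooth submanifold $N\subset\R^L$ with second fundamental form $\II$. Throughout we assume $u_0\in C^\infty(M,N)$ and
\begin{equation}\label{range}
2<p<n.
\end{equation}
By a \emph{regular solution} on $[0,T]$ we mean a distributional solution for which $u$ and $\nabla u$ are continuous on $M\times[0,T]$. The system is the $L^2$ gradient flow of
\[
E(u):=\frac1p\int_M|\nabla u|^p,
\]
and regular solutions satisfy
\begin{equation}\label{energy}
E(u(t))+\int_0^t\int_M|u_t|^2\le E(u_0).
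\end{equation}

Our main result is that \eqref{flow} blows up in finite time if $u_0$ has small energy and is not homotopic to a constant. For $p=2$ and $n\ge3$ the first examples of blowup were symmetric ones, found by Coron and Ghidaglia \cite{CG}. The general statement is the theorem of Chen and Ding \cite{CD}, and its proof rests on Struwe's monotonicity formula and small energy gradient estimate \cite{St}.

For $p\ne2$ most of the literature deals with existence. Global weak solutions were constructed for maps into spheres in \cite{CHH} and for $p=n$ in \cite{Hu}. Fardoun and Regbaoui obtained global regular solutions for nonpositively curved targets \cite{FR1}, and for data whose energy is small in terms of a stronger norm \cite{FR2}. Misawa \cite{Mi1,Mi2} gave estimates of monotonicity type and a regularity criterion, which is not scale invariant, and applied them to weak solutions with general targets. We do not use these estimates. Struwe's formula itself has no known counterpart for \eqref{flow}. This is pointed out by Hupp and Mi\'skiewicz \cite{HM}, who study a different, homogeneous flow which does have one. A second obstacle for $p>2$ is that the energy flux $|\nabla u|^{p-1}|u_t|$ is not controlled by \eqref{energy}, so the usual localization of the energy inequality breaks down.

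Blowup is known in some special situations. In the conformal case it was shown for $p=n=3$ and equivariant data in \cite{CCCL}, and for $p=n\ge3$ and particular targets in \cite{CH}. Such solutions also give examples on product domains when $p<n$ is an integer. Rotationally symmetric flows from the disc to $S^2$ with $1<p<2$ are treated in \cite{IM}. As far as we know, the theorem of Chen and Ding has not previously been extended to \eqref{flow} for any $p>2$. We do so in the whole range \eqref{range}. The singular case $1<p<2$ is not covered by our method.

Let $\tm$ be the supremum of all $T$ for which a regular solution exists on $[0,T]$. By the local theory (see \cite{FR1,FR2} and \cite[Section~3]{Hu}), regular solutions are unique, $\tm>0$, and $\|\nabla u(t)\|_{L^\infty}$ is unbounded on $[0,\tm)$ if $\tm<\infty$. We need these facts only to interpret our bounds on $\tm$ as gradient blowup, and in Remark~\ref{sharp}. Unless stated otherwise, constants depend only on $M$, $N$ and $p$.

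We can now state the main theorem.

\begin{theo}\label{main}
There is $C>0$, and for each $\Lambda\ge0$ there is $\eps(\Lambda)>0$, with the following property. Let $\bar u\in C^1(M,N)$ satisfy $|\nabla\bar u|\le\Lambda$. If $u_0$ is not homotopic to $\bar u$ and
\[
e_0:=\|u_0-\bar u\|_{W^{1,p}(M)}^p\le\eps(\Lambda),
\]
then $\tm\le Ce_0^{\,p/(n-p)}$.
\end{theo}

It follows from a scale invariant a priori estimate, in which only the energy above a given level of the gradient has to be small.

\begin{theo}\label{apriori}
There is $\eps_0\in(0,1)$ with the following property. Let $K,r>0$ satisfy
\begin{equation}\label{small}
r\le\eps_0,\qquad Kr\le\eps_0,\qquad \int_{\{|\nabla u(0)|>K\}}|\nabla u(0)|^p\le\eps_0K^pr^n,
\end{equation}
where $u$ is a regular solution on $[0,T]$, and put $t_*:=K^{2-p}r^2$. Then
\begin{equation}\label{tail}
\int_{\{|\nabla u(t)|>3K\}}|\nabla u(t)|^p\le6\int_{\{|\nabla u(0)|>K\}}|\nabla u(0)|^p\qquad\mbox{for }t\le\min\{T,t_*\}.
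\end{equation}
If $T\ge t_*$, then moreover $\|\nabla u(t_*)\|_{L^\infty(M)}\le2K$.
\end{theo}

For data of small energy we obtain the analogues of the results of Chen--Ding and of Struwe.

\begin{cor}\label{chending}
There are $\eps,C>0$ such that the following holds if $0<E_0:=E(u_0)\le\eps$.
\begin{enumerate}
\item[(i)] If $u_0$ is not homotopic to a constant, then $\tm\le CE_0^{p/(n-p)}$.
\item[(ii)] For $CE_0^{p/(n-p)}\le t<\tm$ we have
\[
\|\nabla u(t)\|_{L^\infty(M)}\le C\big(E_0^2\,t^{-n}\big)^{\frac1{n(p-2)+2p}}+CE_0^{1/p}.
\]
\end{enumerate}
\end{cor}

Since $\bar u$ is arbitrary in Theorem~\ref{main}, blowup is confined neither to small energies nor to nontrivial classes.

\begin{cor}\label{generic}
Assume that $N=S^n$, or that $M$ is diffeomorphic to $S^n$ and $\pi_n(N)\ne0$. Give $C^\infty(M,N)$ the $W^{1,p}$ topology, let $\mathcal C$ be any homotopy class, and let $T>0$. Then $\{u_0\in\mathcal C:\tm\le T\}$ contains a set which is open in $\mathcal C$ and dense in $C^\infty(M,N)$.
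\end{cor}

\begin{rem}\label{sharp}
The exponent $p/(n-p)$ is optimal. Let $b:\R^n\to S^n$ be smooth, constant outside the unit ball and of degree one, and let $u_0=b(\cdot/\rho)$ in normal coordinates. Then $E(u_0)$ is comparable to $\rho^{n-p}$, and $|\nabla u_0|\le K:=C/\rho$. By \eqref{tail} with $r=\eps_0/K$, the gradient cannot exceed $3K$ before the time $\eps_0^2K^{-p}$. Hence $\tm\ge c\rho^p$.
\end{rem}

\section{Plan of the proof of finite-time blowup}\label{plan}

We construct a functional $\cL\ge0$ which vanishes only if the gradient is below a given level, and which satisfies
\[
\frac{d}{dt}\cL\le-c\,\cL^{\frac{n+2}{n+4}}
\]
as long as it is small. Thus $\cL$ reaches zero in finite time, unless the solution has already ceased to exist.

The technique of bounding a Liapunov functional by a power of its dissipation rate, using a Pohozaev type identity with the time derivative as an error term, is due to Winkler \cite{Wi} for the radial Keller--Segel system. See \cite{CS} for a quasilinear version. The elliptic monotonicity formula was applied on time slices of the Landau--Lifshitz equation, in dimensions at most four, in \cite{Mo,DW}.

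The energy itself is not a suitable functional here. A concentration at scale $\rho$ dissipates at the rate $\rho^{n-2p}$, which is negligible if $n>2p$. We therefore truncate the energy density at a rising level, in the manner of De Giorgi. Truncation produces second derivatives which we cannot control near concentrations, so we switch it off there. As in the Lipschitz truncation method \cite{AF}, the region to be removed is selected by a maximal function. Ours is built from $u$ rather than $\nabla u$, so that its time derivative is controlled by $u_t$.

From now on we write
\[
s:=|\nabla u|,\qquad V:=s^{p-2}\nabla u .
\]
The following regularity justifies all our computations. It is proved in Section~\ref{slice}.

\begin{lem}\label{reg}
A regular solution on $[0,T]$ satisfies $V\in L^2(0,T;W^{1,2})$, $u_t\in L^2(M\times(0,T))$ and \eqref{energy}.
\end{lem}

Let $M_r:=(M,r^{-2}g)$. We fix $\kappa_0\in(0,1)$ so small that for $r\le\kappa_0$ we have $|\Ric|\le r$ on $M_r$, and balls of radius $10$ carry normal coordinates in which the metric is $C^2$-close to the Euclidean one. The constants in the following inequalities are then independent of $r$: the Poincar\'e inequality on balls of radius at most $10$, the Sobolev inequality $\|v\|_{L^{2n/(n-2)}}\le C\|v\|_{W^{1,2}}$, and the weak $(1,1)$ and $L^2$ bounds for
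\[
\cM v(x):=\sup_{0<\rho\le1}\rho^{-n}\int_{B_\rho(x)}|v|.
\]
Integrals without a domain are taken over $M_r$.

Let $r\le\kappa\le\kappa_0$. We call $u\in C^1(M_r,\R^L)$ \emph{$\kappa$-admissible} if $V\in W^{1,2}$ and
\begin{equation}\label{adm}
\dv V=f+\nu,\qquad \nu\cdot f=0,\qquad \nu\cdot\nabla_iu=0,\qquad|\nu|\le\kappa s^p .
\end{equation}
A \emph{$\kappa$-solution} is a regular solution on $M_r\times[0,T]$, $T\le1$, with values in a dilate of $N$, such that $u(t)$ is $\kappa$-admissible with $f=u_t$ for a.e.\ $t$.

We fix the exponents
\[
\sigma:=\min\Big\{p-2,\frac1{8np^2}\Big\},\qquad a:=2p-\sigma,\qquad\alpha:=\frac{p-2}{3p}.
\]
Let $\Phi$ be the convex $C^{1,1}$ function with $\Phi(z)=0$ for $z\le-1$, $\Phi(z)=(z+1)^2/4$ for $|z|\le1$, and $\Phi(z)=z$ for $z\ge1$. For $t\in[0,1]$ put
\[
z:=\frac{s^p}p-2-t,\qquad w:=\Phi'(z),\qquad\cP(t):=\int\Phi(z).
\]
Then
\begin{equation}\label{Phi}
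w=0\ \mbox{ if }s\le1,\qquad w=1\ \mbox{ if }s\ge3,\qquad 0\le\Phi(z)-z\le3,
\end{equation}
and $(s^p/p-3)_+\le\Phi(z)\le(s^p/p-1)_+$.

Next we define the cutoff. With a large constant $A$ to be chosen, let
\[
m(y,\rho):=\rho^{-n-1}\min_{c\in\R^L}\int_{B_\rho(y)}|u-c|,
\]
\begin{equation}\label{G}
G(x):=A^{-1}\sup\big\{\rho^\alpha m(y,\rho):\ 0<\rho\le1,\ d(x,y)\le\rho\big\}.
\end{equation}
Fix a smooth nonincreasing function $h$ with $h=1$ on $(-\infty,1]$ and $h=0$ on $[2,\infty)$, and set $\zeta:=h(G)$ and $\eta:=\zeta^a$. Our functional is
\[
\cL(t):=\int\big((1-\eta)z+\eta\,\Phi(z)\big).
\]
With the weights
\[
\phi:=1-\eta+\eta w,\qquad\beta:=\min\{1,(3/s)^\sigma\},\qquad\omega:=\eta w\beta,
\]
the corresponding dissipation rate is
\[
\cD(t):=\int\big(\phi|f|^2+\omega|\nabla V|^2+\eta|\nabla w|^2+w\big).
\]

In Section~\ref{est} we choose constants $A$, $\kappa$ and $\eps_1\in(0,1)$ such that the next two lemmas hold for every $\kappa$-solution with $\cP\le\eps_1$ on $[0,T]$.

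\begin{lem}\label{liap}
The function $\cL$ is continuous, $\frac12\cP\le\cL\le\cP$, and
\[
\cL(t_2)-\cL(t_1)\le\int_{t_1}^{t_2}(C\cP-c\cD)\,dt\qquad\mbox{for }0\le t_1\le t_2\le T.
\]
\end{lem}

\begin{lem}\label{power}
For a.e.\ $t$ we have $\cP^{\frac{n+2}{n+4}}\le C(\cD+\cP)$.
\end{lem}

Granting these, we prove both theorems.

\begin{proof}[\bf Proof of Theorem~\ref{apriori}]
Let $\lambda:=Kr$. The map $\lambda^{-1}u(x,t_*t)$ solves \eqref{flow} from $M_r$ into $\lambda^{-1}N$, and its gradient has length $|\nabla u|/K$. The second fundamental form of $\lambda^{-1}N$ is bounded by $C\lambda$. By Lemma~\ref{reg}, the rescaled map, restricted to $t\le1$, is a $\kappa$-solution if $\eps_0$ is small. For this map
\[
\cP(0)\le\frac1p\int_{\{s(0)>1\}}s(0)^p\le\eps_0 .
\]
By Lemmas~\ref{liap} and \ref{power} there is $\eps_2\in(0,\eps_1]$ such that
\[
\cL(t_2)-\cL(t_1)\le-c\int_{t_1}^{t_2}\cL^{\frac{n+2}{n+4}}\,dt
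\]
as long as $\cP\le\eps_2$. During this time $\cP\le2\cL\le2\cP(0)$. If $3\eps_0\le\eps_2$, both inequalities therefore hold on the whole time interval, by continuity of $\cP$. Since $s^p\le3p\,\Phi(z)$ for $s\ge3$, we obtain \eqref{tail}.

For small $\eps_0$ the last display also forces $\cL$ to vanish by the time $t=1$. Then $\cP(1)=0$, so that $s^p/p\le2$ and hence $s\le2$ at $t=1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Let $K:=1+2\Lambda$. Where $|\nabla u_0|>K$ we have $|\nabla u_0|\le2|\nabla(u_0-\bar u)|$, so
\[
\int_{\{|\nabla u_0|>K\}}|\nabla u_0|^p\le2^pe_0 .
\]
Let $\lambda\le\eps_0$ be a small constant, to be fixed independently of $\Lambda$. Put $R:=\lambda/K$ and define $r>0$ by $\eps_0\lambda^pr^{n-p}=2^pe_0$. If $\eps(\Lambda)$ is small, then $r\le R$, and \eqref{small} holds for both pairs $(\lambda/r,r)$ and $(K,R)$.

Suppose that a regular solution exists up to the time
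\[
t_1:=\lambda^{2-p}r^p=C(\lambda)\,e_0^{\,p/(n-p)},
\]
and let $v:=u(t_1)$. As $t_1\le K^{2-p}R^2$, Theorem~\ref{apriori} gives
\[
|\nabla v|\le\frac{2\lambda}r,\qquad\int_{\{|\nabla v|>3K\}}|\nabla v|^p\le6\lambda^pr^{n-p}.
\]
For $x\in M$ we use the first bound on $B_r(x)$, and the second together with H\"older's inequality on $B_R(x)\setminus B_r(x)$. Since $p<n$, this yields
\[
\int_{B_R(x)}\frac{|\nabla(v-\bar u)|(y)}{d(x,y)^{n-1}}\,dy\le C\big(KR+\lambda+\lambda r^{\frac np-1}r^{1-\frac np}\big)\le C\lambda .
\]
By the usual potential estimate,
\[
\|v-\bar u\|_{L^\infty}\le C\lambda+CR^{-n}\|v-\bar u\|_{L^1}.
\]
In view of \eqref{energy}, $\|v-\bar u\|_{L^1}\le C(t_1E(u_0))^{1/2}+Ce_0^{1/p}$, and this tends to zero with $e_0$. We now fix first $\lambda$ and then $\eps(\Lambda)$ so small that the segments from $v(x)$ to $\bar u(x)$ lie in a tubular neighbourhood of $N$. Then $v$ is homotopic to $\bar u$. It is also homotopic to $u_0$ through the flow, a contradiction. Hence $\tm\le t_1$.
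\end{proof}

\section{Estimates on a time slice}\label{slice}

After proving Lemma~\ref{reg}, we establish two estimates for a single admissible map.

\begin{proof}[\bf Proof of Lemma~\ref{reg}]
In this proof constants may depend on $u$. In a chart the equation has the form $u_t=\partial_i(g^{ij}V_j)+b(x,u,Du)$. Let $\delta_\xi$ denote the difference under translation by a small vector $\xi$, and let $\Sigma:=|Du|+|Du(\cdot+\xi)|$. Since $Du$ is bounded, $|\delta_\xi u|\le C|\xi|$ and
\[
|\delta_\xi V|+|\delta_\xi b|\le C\big(|\xi|+\Sigma^{p-2}|\delta_\xi Du|\big).
\]
Test the equation for $\delta_\xi u$ with $\chi^2\delta_\xi u$, where $\chi$ is a spatial cutoff. The monotonicity of the $p$-Laplacian gives
\[
\iint\chi^2\Sigma^{p-2}|\delta_\xi Du|^2\le C|\xi|^2+C|\xi|\iint\chi\Sigma^{p-2}|\delta_\xi Du|.
\]
So the left-hand side, and with it $\iint\chi^2|\delta_\xi V|^2$, is $O(|\xi|^2)$. This proves the claims about $V$ and $u_t$. By convexity,
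\[
E(u(t))-E(u(t-\tau))\le-\int_M\dv V(t)\cdot(u(t)-u(t-\tau)).
\]
Dividing by $\tau$, integrating in $t$ and letting $\tau\downarrow0$ gives \eqref{energy}.
\end{proof}

Let $u$ be $\kappa$-admissible. On the open set $\{s>0\}$ we have $u\in W^{2,2}_{loc}$, while $\nabla V=0$ a.e.\ on $\{s=0\}$. In an orthonormal frame,
\[
\nabla_jV_i=s^{p-2}\big(u_{ij}+(p-2)s^{-1}s_ju_i\big),\qquad u_{ij}\cdot u_i=ss_j .
\]
It follows that
\begin{align*}
|\nabla V|^2&=s^{2p-4}\big(|\nabla^2u|^2+p(p-2)|\nabla s|^2\big),\\
\nabla_jV_i\cdot\nabla_iV_j&=s^{2p-4}\big(|\nabla^2u|^2+2(p-2)|\nabla s|^2+(p-2)^2s^{-2}|s_iu_i|^2\big),\\
s_jV_i\cdot\nabla_iV_j&=s^{2p-3}\big(|\nabla s|^2+(p-2)s^{-2}|s_iu_i|^2\big).
\end{align*}
In particular $\nabla_jV_i\cdot\nabla_iV_j\ge p^{-2}|\nabla V|^2$, and
\begin{equation}\label{point}
s^{p-2}|\nabla^2u|\le|\nabla V|,\qquad|f|\le\sqrt n\,|\nabla V|,\qquad|V||\nabla\beta|\le\sigma\beta|\nabla V|.
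\end{equation}
We also use that $\beta\le3s^{-\sigma}$ for all $s$, and that $\beta\ge s^{-\sigma}$ for $s\ge1$.

The first estimate is a weighted form of a standard Bochner inequality, compare \cite[Lemma~2.2]{CH}.

\begin{lem}\label{bochner}
Let $u$ be $\kappa$-admissible and $0\le\psi\in W^{1,2}\cap L^\infty$. Let $W:[0,\infty)\to[0,1]$ be Lipschitz, nondecreasing and constant near $0$. Then $\Omega:=\psi^2W(s)\beta$ satisfies
\begin{align*}
\int\dv(\Omega V)\cdot f\ge{}&(p^{-2}-2\sigma)\int\Omega|\nabla V|^2+\int\psi^2\beta W'(s)s^{2p-3}|\nabla s|^2\\
&-\frac1\sigma\int|\nabla\psi|^2\beta s^{2p-2}-\kappa\int\Omega\,(s^{2p-2}+s^{2p}).
\end{align*}
\end{lem}

\begin{proof}
By \eqref{adm}, $\dv(\Omega V)\cdot\nu=\Omega|\nu|^2$. The identity
\[
\int\dv X\,\dv Z=\int\big(\nabla_jX_i\nabla_iZ_j+\Ric(X,Z)\big)
\]
holds for $W^{1,2}$ vector fields by density. Hence the left-hand side of the claim equals
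\[
\int\Omega\,\nabla_jV_i\cdot\nabla_iV_j+\int\nabla_j\Omega\,V_i\cdot\nabla_iV_j+\int\Omega\big(\Ric(V,V)-|\nu|^2\big).
\]
Consider the middle integrand. The derivative of $W(s)$ contributes at least $\psi^2\beta W's^{2p-3}|\nabla s|^2$. That of $\beta$ contributes at least $-\sigma\Omega|\nabla V|^2$, by \eqref{point}. That of $\psi^2$ contributes at least $-\sigma\Omega|\nabla V|^2-\sigma^{-1}|\nabla\psi|^2\beta s^{2p-2}$, by Young's inequality.
\end{proof}

The second estimate says that energy cannot concentrate in a ball unless $f$ is large there. Its proof uses two known results.
\begin{itemize}
\item[(F)] The Fefferman--Phong inequality \cite{Fe,CF}. Let $1<\ell\le n/2$, and let $W\ge0$ satisfy $\int_{B_\tau}W^\ell\le\tau^{n-2\ell}$ for all balls $B_\tau\subset\R^n$. Then $\int Wv^2\le C(n,\ell)\int|\nabla v|^2$ for $v\in W^{1,2}(\R^n)$.
\item[(U)] If $v\in W^{1,p}(B_{1/2},\R^L)$ solves $\dv(|\nabla v|^{p-2}\nabla v)=0$ in the Euclidean ball $B_{1/2}$, then $\sup_{B_{1/4}}|\nabla v|\le C\|v\|_{L^1(B_{1/2})}$. This is Uhlenbeck's gradient bound \cite{Uh}, combined with Caccioppoli's inequality and the standard interpolation which lowers the exponent on the right from $p$ to $1$.
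\end{itemize}

In the next lemma, $\phi\in W^{1,2}(M_r,[0,1])$ may be any function equal to $1$ on $\{s\ge3\}$. We put $F:=\phi|f|+s^{p-1}|\nabla\phi|$ and
\[
\cE(x,\rho):=\Big(\rho^{-n}\int_{B_\rho(x)}s^p\Big)^{\frac1p},\qquad\cF(x,\rho):=\Big(\rho^{2-n}\int_{B_\rho(x)}F^2\Big)^{\frac1{2p-2}}.
\]
By Poincar\'e's inequality, $m\le C_1\cE$ with some $C_1\ge1$.

\begin{lem}\label{decay}
There is $C_0$ such that for all $\theta\in(0,\frac14]$ and $\mu>0$ there is $\delta>0$ with the following property. If $u$ is $\kappa$-admissible, $\kappa\le\delta$, $\rho\le1$ and $\kappa\rho\,\cE(x,\rho)\le\delta$, then
\begin{equation}\label{dec}
\cE(x,\theta\rho)\le C_0\,m(x,\rho)+\mu\,\cE(x,\rho)+\delta^{-1}\big(1+\cF(x,\rho)\big).
\end{equation}
\end{lem}

\begin{proof}
Let $C_0$ be the constant in (U) times the $p$-th root of the volume of the Euclidean unit ball. Suppose that there are counterexamples with $\delta_k\to0$, and let $S_k:=\cE(x_k,\rho_k)$. The left-hand side of \eqref{dec} is at most $\theta^{-n/p}S_k$, so $S_k\to\infty$ and $\cF(x_k,\rho_k)/S_k\to0$.

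We replace $u_k$ by $(u_k-c_k)/(\rho_kS_k)$ on $M_{r_k\rho_k}$, where $c_k$ attains the minimum in $m(x_k,\rho_k)$. This multiplies $f$, $\nu$ and $F$ by $\rho_kS_k^{1-p}$, and the new maps are $\delta_k$-admissible. We omit the index $k$ and write $B_\tau=B_\tau(x_k)$. Then
\[
\int_{B_1}s^p=1,\qquad\int_{B_1}|u|\le C_1,\qquad\int_{B_1}F^2\to0,\qquad\phi=1\mbox{ on }\{s\ge3/S_k\},
\]
and
\begin{equation}\label{contra}
\Big(\theta^{-n}\int_{B_\theta}s^p\Big)^{1/p}>C_0\int_{B_1}|u|+\mu .
\end{equation}
We shall show that a subsequence converges strongly in $W^{1,p}(B_{1/2})$.

\emph{Step 1: a Pohozaev estimate.} The tensor $T_{ij}:=s^pg_{ij}-pV_i\cdot u_j$ is a $C^1$ function of $V$. It has trace $(n-p)s^p$, and $\nabla_iT_{ij}=-pf\cdot u_j$. Hence $|\dv(\phi T)|\le CsF$. Let $y\in B_{3/4}$ and $X:=\frac12\nabla d(y,\cdot)^2$. The divergence theorem for $\phi T(X,\cdot)$ gives, for a.e.\ $\tau\le\frac14$,
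\[
(n-p-C\tau)\int_{B_\tau(y)}\phi s^p\le\tau\int_{\partial B_\tau(y)}\phi s^p+C\tau\int_{B_\tau(y)}sF .
\]
Thus $\Theta(\tau):=\tau^{p-n}\int_{B_\tau(y)}\phi s^p$ satisfies
\[
\Theta'\ge-C\Theta-C\tau^{p-n}\int_{B_\tau(y)}sF .
\]
Let $\varrho(y)$ be the largest $\tau\in(0,\frac14]$ with $\int_{B_\tau(y)}F^2\ge\tau^{n-a}$, and let $\varrho(y):=0$ if there is none. Note that $\tau^{p-n}\int_{B_\tau(y)}s^p\le\Theta+C$. For $\tau>\varrho(y)$, H\"older's inequality and $p>2$ therefore give
\[
\Theta'\ge-C\Theta-C\tau^{\frac\sigma2-1}(1+\Theta)^{1/p}\ge-C\tau^{\frac\sigma2-1}(1+\Theta).
\]
As $\Theta(\frac14)\le C$, we conclude that
\begin{equation}\label{morrey}
\int_{B_\tau(y)}s^p\le C\tau^{n-p}\qquad\mbox{for }\varrho(y)\le\tau\le\tfrac14 .
\end{equation}

\emph{Step 2: removing the points with $\varrho>0$.} By Vitali's lemma there are disjoint balls $B_{\varrho_i}(y_i)$, $\varrho_i=\varrho(y_i)>0$, such that the balls $B_{5\varrho_i}(y_i)$ cover $\{\varrho>0\}$. We have
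\[
\sum_i\varrho_i^{n-a}\le\int_{B_1}F^2\to0 .
\]
If $n\le a$, the family is empty for large $k$. Otherwise its radii tend to zero uniformly. By \eqref{morrey} and $a>p$, the set $U:=\bigcup_iB_{10\varrho_i}(y_i)$ satisfies
\begin{equation}\label{U}
|U|+\int_Us^p\le C\sum_i\varrho_i^{n-p}\to0 .
\end{equation}
Let $\chi$ be the infimum of the functions $(d(y_i,\cdot)/(5\varrho_i)-1)_+$ and of a standard cutoff which equals $1$ on $B_{1/2}$ and has support in $B_{3/4}$. Then $0\le\chi\le1$, $\chi=1$ on $B_{1/2}\setminus U$, and $\varrho=0$ on $\{\chi>0\}$. Moreover,
\[
\int|\nabla\chi|^a\le C+C\sum_i\varrho_i^{n-a}\le C .
\]

\emph{Step 3: a second order bound.} Let $\psi:=\chi^{a/2}\phi$, $P:=\psi\sqrt\beta\,V$ and
\[
I_1:=\int\psi^2\beta|\nabla V|^2,\qquad I_2:=\int|\nabla\psi|^2\beta s^{2p-2},\qquad I_3:=\int(\chi s)^a .
\]
These are finite, and $\int|\nabla P|^2\le C(I_1+I_2)$ by \eqref{point}. Lemma~\ref{bochner} with $W\equiv1$ and the inequality $\psi|f|\le F$ give
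\[
I_1\le C\|F\|_{L^2(B_1)}(I_1+I_2)^{1/2}+CI_2+C\delta_k(1+I_3),
\]
so $I_1\le C(1+I_2+\delta_kI_3)$. Next,
\[
I_2\le2\int_{B_1}F^2+C\int|\nabla\chi|^2(\chi s)^{a-2}\le C+CI_3^{1-2/a}.
\]
By \eqref{morrey}, a fixed multiple of $s^2\mathbf 1_{\{\chi>0\}}$ satisfies the hypothesis of (F) with $\ell=p/2$. Since $\phi=1$ and $\beta\ge s^{-\sigma}$ where $s\ge1$, we get
\[
I_3\le C+\int s^2|P|^2\le C(1+I_1+I_2)\le C\big(1+I_3^{1-2/a}+\delta_kI_3\big).
\]
Hence $I_1$, $I_2$ and $I_3$ are bounded for large $k$.

\emph{Step 4: passing to the limit.} We work in normal coordinates, in which the metrics converge to the Euclidean one. By Rellich's theorem, $P$ converges in measure along a subsequence. On $B_{1/2}\setminus U$ we have $|P-\sqrt\beta\,V|\le(3/S_k)^{p-1}$. The map $\nabla u\mapsto\sqrt\beta\,V$ is a homeomorphism, so $\nabla u$ converges in measure on $B_{1/2}$. By \eqref{U} and the bound on $I_3$, the functions $s^p$ are equi-integrable there. Thus a subsequence converges strongly in $W^{1,p}(B_{1/2})$ to some $v$.

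Finally, $|\dv(\phi V)|\le F+\delta_ks^p\to0$ in $L^1(B_1)$, and $(1-\phi)V\to0$ uniformly. So $v$ is $p$-harmonic, and (U) contradicts \eqref{contra}.
\end{proof}

\section{Main estimates}\label{est}

In this section we prove Lemmas~\ref{liap} and \ref{power}. The weights $w$, $\eta$, $\phi$, $\omega$ are again those of Section~\ref{plan}, and $F$ is formed with this $\phi$.

Put $c_1:=4^{-n-1}/C_1$. We fix $\theta$, $\mu$ and $\eps_1$ with
\begin{equation}\label{theta}
4\theta\le c_1,\qquad16C_0\theta^\alpha\le c_1,\qquad\mu=\theta^{2/\alpha},\qquad5\eps_1^{1/n}\le\theta^{1/\alpha},
\end{equation}
and take $\delta$ from Lemma~\ref{decay}. We consider a $\kappa$-solution with $\cP\le\eps_1$, where $A\ge\max\{3,8/(c_1\delta)\}$ is sufficiently large and $\kappa A\le\delta$. Until $A$ and $\kappa$ are fixed, \emph{the constants $c$ and $C$ do not depend on them}.

Since $s^p\le p(3+\Phi(z))$, we have $\cE(x,\rho)^p\le C+C\rho^{-n}\int_{B_\rho(x)}\Phi(z)$. For large $A$ and $\rho\le1$ this shows that
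\begin{equation}\label{radius}
\cE(x,\rho)\ge c_1A\quad\mbox{implies}\quad\rho\le\cP^{1/n}.
\end{equation}
Together with the weak $(1,1)$ inequality it also gives
\begin{equation}\label{weak}
\Big|\Big\{x:\sup_{\rho\le1}\cE(x,\rho)\ge\Lambda\Big\}\Big|\le C\Lambda^{-p}\,\cP\qquad\mbox{for }\Lambda\ge c_1A .
\end{equation}

Suppose that $G(x)>1$. As $s$ is bounded, the supremum in \eqref{G} is attained. Let $\rho_x$ be the largest optimal radius and $y_x$ a corresponding centre. By \eqref{radius}, $\rho_x\le\cP^{1/n}$. Since $B_{\rho_x}(y_x)\subset B_{2\rho_x}(x)$,
\begin{equation}\label{active}
\cE(x,\rho)\ge C_1^{-1}m(x,\rho)\ge c_1A\rho^{-\alpha}\qquad\mbox{for }2\rho_x\le\rho\le4\rho_x .
\end{equation}
We set $\gamma(x):=1/\rho_x$ if $1<G(x)<2$, and $\gamma(x):=0$ otherwise. All errors caused by the cutoff will be bounded by
\[
Y:=\int(A+q)^{a-2}\gamma^2,\qquad\mbox{where }q:=\zeta s .
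\]

\begin{lem}\label{cutoff}
The function $\zeta$ is Lipschitz in $x$, uniformly in $t$, and absolutely continuous in $t$ with $\zeta_t\in L^2$. Almost everywhere,
\begin{equation}\label{dzeta}
|\nabla\zeta|\le C\sqrt{1-\eta}\;\gamma,\qquad|\eta_t|\le C\gamma\,\cM\big(\sqrt\phi\,|f|\big).
\end{equation}
Consequently,
\begin{equation}\label{FY}
\int F^2\le C(\cD+Y),\qquad\int|\eta_t|\le C\sqrt{Y\cD}.
\end{equation}
\end{lem}

\begin{proof}
Since $s$ is bounded on $M_r\times[0,T]$, so is $G$, and only radii above some positive number matter in $\max\{G,1\}$. In particular $Y$ is finite. If $G(x)>1$ and $d:=d(x,x')\le\frac12$, the pair $(y_x,\rho_x+d)$ competes in $G(x')$. Hence
\[
G(x')\ge(1+d/\rho_x)^{-n-1}G(x).
\]
Similarly, using the pair $(y_x,\rho_x)$ at another time $t'$,
\[
G(x,t')\ge G(x,t)-\rho_x^{-n-1}\int_{B_{\rho_x}(y_x)}|u(t')-u(t)|.
\]
These inequalities give the asserted regularity. They also show that, a.e.\ on $\{1<G<2\}$,
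\[
|\nabla G|\le C\gamma,\qquad|G_t|\le\gamma\rho_x^{-n}\int_{B_{\rho_x}(y_x)}|f|.
\]
As $1-h$ is nonnegative with bounded second derivative, $|h'|\le C\sqrt{1-h}\le C\sqrt{1-h^a}$. On $B_{\rho_x}(y_x)$ we have $G\ge G(x)$, and therefore $\phi\ge1-\eta\ge1-\eta(x)$. This proves \eqref{dzeta}.

For \eqref{FY}, note that $\nabla\phi=0$ a.e.\ on $\{s\ge3\}$, that $|\nabla\phi|\le C\gamma+\eta|\nabla w|$, and that $\cM$ is bounded on $L^2$.
\end{proof}

The next lemma shows that the region where the cutoff acts is controlled by $\int F^2$ and $\cP$.

\begin{lem}\label{count}
For a.e.\ $t$,
\begin{align}
\int\gamma^{2+\alpha(a-2)}&\le CA^{2-2p}\int F^2+C\cP,\label{count1}\\
\int_{\{G>1\}}s^p&\le C\cP^{2/n}\int F^2.\label{count2}
\end{align}
\end{lem}

\begin{proof}
For dyadic $\rho$ let $S:=A\rho^{-\alpha}$ and
\[
\Sigma_\rho:=\{x:\ 1<G(x)<2,\ 2\rho_x\le\rho<4\rho_x\}.
\]
By \eqref{theta}, this set is empty unless $\rho^\alpha\le\theta$. By \eqref{weak}, all its points outside a set of measure $C\rho^{p(1-\alpha)}\cP$ satisfy
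\begin{equation}\label{nonexc}
\cE(x,\tau)\le A\rho^{\alpha-1}\qquad\mbox{for all }\tau\le1 .
\end{equation}
Fix such a point $x$. Let $\tau_j:=\theta^{-j}\rho$, and let $J\ge1$ be the largest integer with $\tau_J\le\rho^{1-\alpha}$. Then $\theta^{2J}\le\theta^{J+1}<\rho^\alpha$, so $\mu^J\le\rho$.

For $1\le j\le J$, \eqref{nonexc} gives $\kappa\tau_j\cE(x,\tau_j)\le\kappa A\le\delta$, so Lemma~\ref{decay} applies. Also $m(x,\tau_j)\le2\theta^\alpha S$, because $G(x)<2$. Iterating \eqref{dec} and using \eqref{active}, we find
\[
c_1S\le\cE(x,\rho)\le4C_0\theta^\alpha S+\mu^JA\rho^{\alpha-1}+\frac2\delta+\frac1\delta\sum_{j=1}^J\mu^{j-1}\cF(x,\tau_j).
\]
Each of the first three terms on the right is at most $c_1S/4$. Moreover $\mu\le\theta^2$ and
\[
\cF(x,\tau_j)\le\theta^{-j}\big(\rho^2\cM(F^2)(x)\big)^{\frac1{2p-2}}.
\]
Hence $\cM(F^2)(x)\ge c\rho^{-2}S^{2p-2}$. The weak $(1,1)$ inequality now yields
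\[
|\Sigma_\rho|\le CA^{2-2p}\rho^{2+\alpha(2p-2)}\int F^2+C\rho^{p(1-\alpha)}\cP .
\]
On $\Sigma_\rho$ we have $\gamma\le4/\rho$. After multiplication by $\rho^{-2-\alpha(a-2)}$, the two powers of $\rho$ become $\alpha\sigma$ and $2\alpha+\alpha\sigma$. Both are positive, so summing over dyadic $\rho\le1$ proves \eqref{count1}.

To prove \eqref{count2}, let $G(x)>1$. Now let $\rho$ be the largest radius in $(0,1]$ with $\cE(x,\rho)\ge c_1A\rho^{-\alpha}$. It exists by \eqref{active}, and $\rho\le\cP^{1/n}$ by \eqref{radius}. Put $S:=A\rho^{-\alpha}$ and $\tau:=\rho/\theta$, so that $5\tau\le1$. By maximality, $\cE(x,\tau)$ and $\cE(x,5\tau)$ are at most $c_1\theta^\alpha S$. In particular $\tau\cE(x,\tau)\le A$, and Lemma~\ref{decay} gives
\[
c_1S\le(C_0C_1+\mu)\theta^\alpha c_1S+\delta^{-1}+\delta^{-1}\cF(x,\tau)\le\tfrac12c_1S+\delta^{-1}\cF(x,\tau).
\]
Since $S\ge1$ and $p\le2p-2$, it follows that
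\[
\int_{B_{5\tau}(x)}s^p\le C\tau^nS^{2p-2}\le C\tau^2\int_{B_\tau(x)}F^2\le C\cP^{2/n}\int_{B_\tau(x)}F^2 .
\]
Vitali's lemma, applied to the balls $B_\tau(x)$, completes the proof.
\end{proof}

On the support of $\zeta$ the map $u$ obeys a H\"older bound, but its gradient may be large. We deal with this by interpolation. The weight $\beta$ provides the gain $A^{-\sigma}$ which makes $Y$ small.

\begin{lem}\label{error}
For a.e.\ $t$,
\begin{equation}\label{curv}
\int wq^a\le CA^a(\cD+Y).
\end{equation}
Moreover, for each $\eps\in(0,1)$ there is $A(\eps)$ such that $A\ge A(\eps)$ implies
\begin{equation}\label{Y}
Y\le\eps\cD+C(\eps,A)\,\cP .
\end{equation}
\end{lem}

\begin{proof}
For $\rho\le1$ let $u^\rho(x)$ be the mean value of $u$ with respect to the weight $(\rho-d(x,\cdot))_+$. Then
\[
|\nabla u^\rho(x)|\le Cm(x,\rho),\qquad|u^\rho(x)-u^{\rho/2}(x)|\le C\rho\,m(x,\rho).
\]
Summing the second bound over dyadic scales, we find $C_2\ge1$ such that, with $\Lambda:=C_2A\rho^{-\alpha}$,
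\begin{equation}\label{moll}
|\nabla u^\rho|\le\tfrac12\Lambda,\qquad|u-u^\rho|\le\rho\Lambda\qquad\mbox{on }\{G<2\}.
\end{equation}
Let $b:=\min\{1,(q/\Lambda-1)_+\}$ and $Z:=b^2\zeta\nabla u/s$. This field belongs to $W^{1,2}$. It vanishes outside $\{q>\Lambda\}$, and on that set $s>3$ and $G<2$. Since $|\nabla b|\le2|\nabla q|/q$,
\[
|\dv Z|\le Cb\,\Gamma,\qquad\mbox{where }\Gamma:=|\nabla\zeta|+\zeta|\nabla^2u|/s .
\]
We have $Z:\nabla u=b^2q\ge b^2\Lambda$, so \eqref{moll} and an integration by parts give
\[
\frac\Lambda2\int b^2\le\int Z:\nabla(u-u^\rho)\le C\rho\Lambda\int b\,\Gamma .
\]
By the Cauchy--Schwarz inequality, $\int b^2\le C\rho^2\int_{\{q>\Lambda\}}\Gamma^2$. Therefore
\[
(\Lambda/A)^{2/\alpha}\,|\{q>2\Lambda\}|\le C\int_{\{q>\Lambda\}}\Gamma^2\qquad\mbox{for all }\Lambda\ge C_2A .
\]
We multiply by $\Lambda^{a-3}$ and integrate in $\Lambda$. Where $s\ge3$, \eqref{point} gives
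\[
q^{a-2}\zeta^2s^{-2}|\nabla^2u|^2=\eta s^{a-4}|\nabla^2u|^2\le\omega|\nabla V|^2 .
\]
Using also \eqref{dzeta}, we obtain
\begin{equation}\label{GN}
\int_{\{q>4C_2A\}}q^{a-2}(q/A)^{2/\alpha}\le C\int_{\{q>C_2A\}}q^{a-2}\Gamma^2\le C(\cD+Y).
\end{equation}
Since $\alpha<1$ and $\int w\le\cD$, this implies \eqref{curv}.

Let $R\ge4C_2$ and split the integral $Y$ at $q=RA\gamma^\alpha$, recalling that $\gamma\ge1$ wherever $\gamma\ne0$. On the upper part we have $\gamma^2\le R^{-2/\alpha}(q/A)^{2/\alpha}$ and use \eqref{GN}. On the lower part we use \eqref{count1} and \eqref{FY}. This gives
\begin{align*}
Y&\le CR^{-2/\alpha}(\cD+Y)+C(RA)^{a-2}\int\gamma^{2+\alpha(a-2)}\\
&\le C\big(R^{-2/\alpha}+R^{a-2}A^{-\sigma}\big)(\cD+Y)+C(RA)^{a-2}\cP .
\end{align*}
Choosing first $R$ and then $A$ large, we arrive at \eqref{Y}.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{liap}]
By Lemma~\ref{cutoff}, $\cL$ is continuous. By \eqref{Phi}, \eqref{active} and \eqref{weak},
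\[
0\le\cP-\cL=\int(1-\eta)(\Phi(z)-z)\le3|\{G>1\}|\le CA^{-p}\cP\le\tfrac12\cP
\]
for large $A$.

Write $\cL=\int Q(x,t,\nabla u)$, regarding $\eta(x,t)$ as a given coefficient. The function $Q$ is convex in its last argument, and its derivative there at $\nabla u$ is $\phi V\in L^2(0,T;W^{1,2})$. Hence
\begin{align*}
\cL(t)-\cL(t-\tau)\le{}&-\int\dv(\phi V)(t)\cdot\big(u(t)-u(t-\tau)\big)\\
&+\int_{t-\tau}^t\int Q_t\big(x,t',\nabla u(x,t-\tau)\big)\,dx\,dt' .
\end{align*}
Along the solution, $Q_t=\eta_t(\Phi(z)-z)-\phi\le3|\eta_t|-w$. We divide by $\tau$, integrate in $t$ and let $\tau\downarrow0$. Since $u_t,\eta_t\in L^2$ and $\nabla u$ is uniformly continuous, we obtain
\begin{equation}\label{chain}
\cL(t_2)-\cL(t_1)\le-\int_{t_1}^{t_2}\int\big(\dv(\phi V)\cdot f+w-3|\eta_t|\big).
\end{equation}

Since $\beta=1$ wherever $w<1$, we can write $\phi=\omega+\tilde\omega$ with $\tilde\omega:=1-\eta\beta\ge1-\eta$. We treat the two parts separately.

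For $\omega$ we apply Lemma~\ref{bochner} with $\psi=\zeta^{a/2}$ and $W(s)=w$. The derivative $W'$ is bounded and supported in $[1,3]$, so $|\nabla w|^2\le C\beta W's^{2p-3}|\nabla s|^2$. Furthermore,
\[
|\nabla\psi|^2\beta s^{2p-2}\le Cq^{a-2}\gamma^2,\qquad\omega(s^{2p-2}+s^{2p})\le6wq^a .
\]
Together with \eqref{curv} this gives
\[
\int\dv(\omega V)\cdot f\ge(p^{-2}-2\sigma)\int\omega|\nabla V|^2+c\int\eta|\nabla w|^2-CY-C\kappa A^a(\cD+Y).
\]
For $\tilde\omega$ we use the equation directly. As $w=1$ wherever $\nabla\beta\ne0$, \eqref{point} and \eqref{dzeta} yield
\begin{align*}
\dv(\tilde\omega V)\cdot f&\ge\tilde\omega|f|^2-\sigma\sqrt n\,\omega|\nabla V|^2-C\beta\zeta^{a-1}s^{p-1}\gamma\sqrt{1-\eta}\,|f|\\
&\ge\tfrac12\tilde\omega|f|^2-\sigma\sqrt n\,\omega|\nabla V|^2-Cq^{a-2}\gamma^2 .
\end{align*}
Now $(2+\sqrt n)\sigma\le\frac12p^{-2}$ and $\phi|f|^2\le\tilde\omega|f|^2+n\omega|\nabla V|^2$. Adding the two estimates, and using \eqref{FY} and Young's inequality, we get
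\[
\int\big(\dv(\phi V)\cdot f+w-3|\eta_t|\big)\ge c_3\cD-C_3Y-C_3\kappa A^a(\cD+Y),
\]
with $0<c_3\le1\le C_3$ independent of $A$ and $\kappa$.

We fix $A$ so large that all earlier requirements are met and \eqref{Y} holds with $\eps=c_3/(8C_3)$. Then we fix $\kappa\le\kappa_0$ with $\kappa A\le\delta$ and $C_3\kappa A^a\le c_3/4$. The right-hand side is now at least $\frac12c_3\cD-C\cP$, and \eqref{chain} proves the lemma.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{power}]
The constants $A$ and $\kappa$ are now fixed. Let $X:=\cD+\cP$. Since $\cP\le1$, we may assume $0<X\le1$. By \eqref{Y} and \eqref{FY}, $Y+\int F^2\le CX$. Put $v:=\zeta^{a/2}\sqrt{\Phi(z)}$. Then \eqref{count2} gives
\begin{equation}\label{split}
\cP\le\int_{\{G>1\}}s^p+\int v^2\le CX^{1+\frac2n}+\int v^2 .
\end{equation}
Where $z\le1$ we have $\sqrt{\Phi(z)}=w$. Where $z>1$ we have $w=1$ and $s^p\le4pz$, so that
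\[
|\nabla\sqrt z|^2\le Cs^{2-p}|\nabla V|^2\le C\beta|\nabla V|^2,
\]
because $\sigma\le p-2$. For the same reason $\Phi(z)\le s^{a-2}$. Hence $\int|\nabla v|^2\le C(\cD+Y)$, and the Sobolev inequality gives $\int v^{2n/(n-2)}\le CX^{n/(n-2)}$.

Since $\min\{v,1\}\le w$, for every $\lambda\in(0,1]$ we have
\[
\int v^2\le\lambda\int w+\lambda^{-\frac4{n-2}}\int v^{\frac{2n}{n-2}}\le\lambda X+C\lambda^{-\frac4{n-2}}X^{\frac n{n-2}}.
\]
The choice $\lambda=X^{2/(n+2)}$ and \eqref{split} yield $\cP\le CX^{\frac{n+4}{n+2}}$.
\end{proof}

\section{Small energy and generic blowup}

It remains to deduce the two corollaries.

\begin{proof}[\bf Proof of Corollary~\ref{chending}]
Let $\bar u\in N$ be a point nearest to the mean value of $u_0$. By Poincar\'e's inequality, $\|u_0-\bar u\|_{W^{1,p}}^p\le CE_0$. So (i) is Theorem~\ref{main} with $\Lambda=0$.

For (ii), define $K(r)$ by $\eps_0K^pr^n=pE_0$. Then \eqref{small} holds for all $r\in[r_0,\eps_0]$, where $r_0^{n-p}=pE_0\eps_0^{-p-1}$. This interval is nonempty if $\eps$ is small. The time $t_*(r)=K(r)^{2-p}r^2$ increases with $r$, and
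\[
t_*(r_0)=CE_0^{p/(n-p)},\qquad K^{n(p-2)+2p}=(pE_0/\eps_0)^2\,t_*^{-n}.
\]
Thus Theorem~\ref{apriori} gives the claim for $t_*(r_0)\le t\le t_*(\eps_0)$. For larger $t$ we apply it with $r=\eps_0$ from the initial time $t-t_*(\eps_0)$, which is allowed by \eqref{energy}. It gives $|\nabla u(t)|\le2K(\eps_0)=CE_0^{1/p}$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{generic}]
We first recall why every homotopy class is dense. Let $v\in C^\infty(M,N)$ and $x_0\in M$. Compose $v$ with a smooth radial map which collapses $B_\rho(x_0)$ to $x_0$ and is the identity outside $B_{2\rho}(x_0)$. On $B_\rho(x_0)$ insert $b(\cdot/\rho)$, where $b:\R^n\to N$ is smooth and equals $v(x_0)$ outside $B_{1/2}$. The new map differs from $v$ by $O(\rho^{(n-p)/p})$ in $W^{1,p}$. A suitable $b$, independent of $\rho$, places it in any prescribed class. This follows from Hopf's theorem if $N=S^n$, and from the group structure of $\pi_n(N)$ if $M$ is a sphere.

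In both cases there are at least two classes, so the complement of $\mathcal C$ is dense as well. By Theorem~\ref{main}, each smooth $\bar u\notin\mathcal C$ has an open neighbourhood $\mathcal U_{\bar u}$ such that $\tm\le T$ for all $u_0\in\mathcal C\cap\mathcal U_{\bar u}$. The union of the sets $\mathcal C\cap\mathcal U_{\bar u}$ is open in $\mathcal C$. Its closure contains every $\bar u\notin\mathcal C$, and is therefore all of $C^\infty(M,N)$.
\end{proof}

\end{document}
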